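\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Jm}{\mathcal{J}_0^{-}}
\newcommand{\Jz}{\mathcal{J}_0^{0}}
\newcommand{\bd}{\partial\Sigma}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A Short Proof of the Index Formula]{A Short Proof of the Index Formula for Free Boundary Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Tran expressed the Morse index of a free boundary minimal hypersurface through the Dirichlet spectrum of the Jacobi operator and the spectrum of its Dirichlet-to-Neumann map. We derive his formula from one minimization and a dimension count, without any spectral theory of that map. We also give a self-contained proof of his application: an immersed free boundary minimal annulus in the unit ball has index 4 exactly when it is the critical catenoid.
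\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give simpler proofs of the two main theorems of H.~Tran's article \cite{Tran20}. A free boundary minimal hypersurface (FBMS) $\Sigma^k$ in a Riemannian manifold $\Omega^{k+1}$ is a properly immersed minimal hypersurface that meets $\partial\Omega$ orthogonally along $\bd$. Such hypersurfaces are the critical points of volume when the boundary may slide along $\partial\Omega$. The basic examples in the unit ball $\B^3$ are the flat disk and the critical catenoid.

Interest in their Morse index grew out of the work of A.~Fraser and R.~Schoen on Steklov eigenvalues \cite{FS16}. The index of the critical catenoid was found independently by B.~Devyver \cite{Devyver}, by G.~Smith and D.~Zhou \cite{SZ}, and by Tran; see \cite{Medvedev} for a later proof and \cite{MNS} for the nullity. Tran obtained it from a general formula, which we now describe.

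Let $\Sigma$ be smooth, compact, connected and two-sided, with $\bd\neq\emptyset$. Two-sidedness holds if $\Sigma$ and $\Omega$ are orientable. Write $\nu$ for a unit normal, $A$ for the second fundamental form, and $\eta$ for the outward unit normal of $\partial\Omega$, which is also the conormal of $\Sigma$. Put
\[
m=\mathrm{Rc}(\nu,\nu)+|A|^2,\qquad q=\langle\nabla^\Omega_\nu\eta,\nu\rangle .
\]
Thus $q=-\mathbf{h}^{\partial\Omega}(\nu,\nu)$ in the notation of \cite{Tran20}, and $q=1$ in a unit ball. The Jacobi operator is $J=\Delta+m$, and the second variation of volume is given by
\begin{equation}\label{S}
S(u,v)=\int_\Sigma\big(\langle\nabla u,\nabla v\rangle-m\,uv\big)-\int_{\bd}q\,uv .
\end{equation}

\begin{definition}
The \emph{index} is the largest dimension of a subspace of $C^\infty(\Sigma)$ on which $S$ is negative definite. The \emph{nullity} is the dimension of $\ker S=\{u: S(u,\cdot)=0\}$.
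\end{definition}

The formula involves the fixed boundary problem
\begin{equation}\label{Dir}
Jw=-\lambda w\ \text{ on }\Sigma,\qquad w=0\ \text{ on }\bd,
\end{equation}
and the Dirichlet-to-Neumann map $L_J$, which sends the boundary value of a solution of $Ju=0$ to its conormal derivative $D_\eta u$ (see Subsection \ref{DtN}).

\begin{theorem}[Tran]\label{main1}
Let $\Sigma^k\subset\Omega^{k+1}$ be a FBMS as above for which $q$ is a constant $c$. Count all eigenvalues with multiplicity.
\begin{itemize}
\item The index is the number of eigenvalues $\lambda\le0$ of \eqref{Dir} plus the number of eigenvalues $\delta<c$ of $L_J$.
\item The nullity is the multiplicity of $c$ as an eigenvalue of $L_J$.
\end{itemize}
\end{theorem}

We know of two earlier routes to identities of this kind. The first follows eigenvalues as a parameter varies. It goes back to L.~Friedlander \cite{Friedlander}. In the version of W.~Arendt and R.~Mazzeo \cite{AM}, one proves that the Robin eigenvalues are continuous and strictly monotone in the boundary coefficient, and that they converge to the Dirichlet eigenvalues.

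The second route splits a function into a solution of $Ju=0$ and a function vanishing on $\bd$. This splitting is obstructed when $0$ is an eigenvalue of \eqref{Dir}, and a separate argument must account for the obstruction. Y.~Safarov \cite{Safarov} does this for abstract forms. Tran converts each Dirichlet zero mode into a negative direction, and Tran and Zhou \cite{TZ} use their theory of the index under constraints. To turn the outcome into a count of eigenvalues, one then needs the spectral theorem for $L_J$, which \cite{Tran20} takes from \cite{AM,AEKS}.

Our proof uses no eigenvalue curves, no such splitting, and no spectral theorem for $L_J$. Let $V$ be the span of all the eigenfunctions counted in the index formula, with the zero modes left as they are. Green's formula shows that $S\le0$ on $V$ and that $V$ meets $\ker S$ trivially. If $S$ were negative somewhere on the $S$-orthogonal space $V^\perp$, minimizing $S(u,u)/\int_{\bd}u^2$ there would produce an eigenfunction missing from $V$. So $S\ge0$ on $V^\perp$, and linear algebra shows that the index is $\dim V$. The argument also proves that $L_J$ has only finitely many eigenvalues below $c$, and it does not need $q$ to be constant (Theorem \ref{general}).

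\begin{remark}
Testing with a space that is only non-positive is an established way to bound an index from below; see \cite{MR,Filonov,Safarov} and \cite[Section 2]{Tran26}. The linear algebra is classical \cite{Hestenes}, and Devyver \cite{Devyver} also bounds the index of the catenoid by showing that $S\geq0$ on an $S$-orthogonal complement. The step that replaces the earlier machinery is Lemma \ref{key}.
\end{remark}

The second theorem is an application to annuli.

\begin{theorem}[Tran]\label{main2}
An immersed free boundary minimal annulus in $\B^3$ has index $4$ if and only if it is congruent to the critical catenoid. The nullity of the critical catenoid is $2$.
\end{theorem}

\begin{remark}
In \cite{Tran20}, where it is attributed to a lecture of Schoen, the ``only if'' part is reduced to \cite[Theorem 6.6]{FS16}: a free boundary minimal annulus with first Steklov eigenvalue $1$ is the critical catenoid. That theorem carries most of the difficulty, so we prove it in $\B^3$ instead of quoting it. The strategy is that of Fraser and Schoen, but one boundary integral replaces their comparison of the second variations of area and energy.

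D.~Parise and J.~Zhu \cite{PZ} recently showed that every \emph{embedded} free boundary minimal annulus in $\B^3$ is the critical catenoid; they also report independent work of O.~Chodosh and M.~Gianocca. Their proof ends with the same theorem of Fraser and Schoen. Among immersed annuli there are non-rotational examples \cite{FHM}.
\end{remark}

Section \ref{prelim} fixes notation and lists the standard facts we use. Section \ref{index} proves Theorem \ref{main1} and then classifies annuli of index at most $4$. Section \ref{catenoid} treats the critical catenoid.

\section{Notation and Preliminaries}\label{prelim}

Except when we discuss surfaces in $\B^3$, the setting is as follows.
\begin{itemize}
\item $\Sigma$ is a smooth compact connected Riemannian manifold with $\bd\ne\emptyset$.
\item $m\in C^\infty(\Sigma)$ and $q\in C^\infty(\bd)$ are arbitrary, $J=\Delta+m$, and $S$ is the form \eqref{S} on the Sobolev space $H^1=H^1(\Sigma)$.
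\item $\langle u,v\rangle_\partial=\int_{\bd}uv$ and $\|u\|_\partial^2=\langle u,u\rangle_\partial$.
\end{itemize}
For $u\in H^1$ and smooth $v$, Green's formula reads
\begin{equation}\label{green}
S(u,v)=-\int_\Sigma u\,Jv+\langle u,D_\eta v-qv\rangle_\partial .
\end{equation}
We use three standard facts.
\begin{itemize}
\item \emph{Compactness.} The inclusion $H^1\to L^2(\Sigma)$ and the trace $H^1\to L^2(\bd)$ are compact, and $\|u\|_\partial^2\le\epsilon\|\nabla u\|_{L^2}^2+C_\epsilon\|u\|_{L^2}^2$ for each $\epsilon>0$ \cite[Chapter 4]{Taylor}. Hence, along weakly convergent sequences in $H^1$, $\|u\|_\partial$ is continuous and $S(u,u)$ is lower semicontinuous. Moreover, the set
\[
\mathcal{C}=\{u\in H^1:\ S(u,u)\le0,\ \|u\|_{L^2(\Sigma)}=1\}
\]
is bounded in $H^1$. So it is weakly sequentially compact in $H^1$ and compact in $L^2(\Sigma)$.
\item \emph{Regularity.} If $u\in H^1$ and $S(u,\cdot)=\mu\langle u,\cdot\rangle_\partial$ on $H^1$ for some $\mu\in\R$, then $u$ is smooth up to the boundary \cite[Chapter 5]{Taylor}.
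\item \emph{Unique continuation.} If $Ju=0$ on $\Sigma$ and $u=D_\eta u=0$ on $\bd$, then $u=0$. Indeed, the extension of $u$ by zero across $\bd$ is a solution vanishing on an open set, so \cite{Aronszajn} applies.
\end{itemize}

\subsection{Dirichlet Eigenfunctions}

Following \cite{Tran20}, let $\Jm$ and $\Jz$ be the spans of the eigenfunctions of \eqref{Dir} with $\lambda<0$ and $\lambda=0$. These are finite dimensional spaces of smooth functions, and $S\le0$ on $\Jm\oplus\Jz$. By the eigenfunction expansion,
\begin{equation}\label{dirpos}
S(u,u)>0\quad\text{if $0\neq u\in H^1_0(\Sigma)$ is $L^2$-orthogonal to $\Jm\oplus\Jz$.}
\end{equation}
If $w$ solves \eqref{Dir} and $u\in H^1$, then \eqref{green} gives
\begin{equation}\label{pairD}
S(u,w)=\lambda\int_\Sigma uw+\langle u,D_\eta w\rangle_\partial .
\end{equation}

\subsection{Jacobi--Steklov Eigenfunctions}\label{DtN}

\begin{definition}
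For $\mu\in\R$, let
\[
K_\mu=\{v\in C^\infty(\Sigma):\ Jv=0\text{ on }\Sigma,\ \ D_\eta v=(q+\mu)v\text{ on }\bd\}.
\]
\end{definition}

By \eqref{green} and regularity, for $v\in H^1$,
\begin{equation}\label{pairK}
v\in K_\mu\quad\Longleftrightarrow\quad S(u,v)=\mu\langle u,v\rangle_\partial\ \text{ for all }u\in H^1 .
\end{equation}
In particular, $\ker S=K_0$.

The map $L_J$ is needed only to phrase Theorem \ref{main1}. It is defined on the smooth functions on $\bd$ that are orthogonal to $D_\eta\Jz=\{D_\eta w: w\in\Jz\}$. By the Fredholm alternative, such a function $h$ has exactly one extension $\hat h$ with $J\hat h=0$ and $D_\eta\hat h\perp D_\eta\Jz$, and one sets $L_Jh=D_\eta\hat h$.

\begin{lemma}\label{translate}
If $q=c$ is constant, then $h\mapsto\hat h$ is an isomorphism from the $\delta$-eigenspace of $L_J$ onto $K_{\delta-c}$.
\end{lemma}

\begin{proof}
Only surjectivity needs checking. Let $v\in K_{\delta-c}$ have boundary value $h$. For $w\in\Jz$, formulas \eqref{pairD} and \eqref{pairK} give $\langle h,D_\eta w\rangle_\partial=S(v,w)=0$. So $h$ and $D_\eta v=\delta h$ are both orthogonal to $D_\eta\Jz$. Thus $v=\hat h$ and $L_Jh=\delta h$.
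\end{proof}

\subsection{Annuli in the Unit Ball}\label{ball}

This subsection is used only for Theorem \ref{main2}. Let $X:\Sigma\to\B^3$ be an immersed free boundary minimal annulus, so that $\Delta X=0$ on $\Sigma$ and $D_\eta X=X$ on $\bd$. For $a\in\R^3$, write $X_a=\langle X,a\rangle$ and $\nu_a=\langle\nu,a\rangle$. Set
\[
\E(u,v)=\int_\Sigma\langle\nabla u,\nabla v\rangle-\int_{\bd}uv,\qquad \E(u)=\E(u,u).
\]
For a map into $\R^3$, we sum $\E$ over the components.

Each $X_a$ lies in $\ker\E$. Pairing it with $1$ and with itself gives
\[
\int_{\bd}X_a=0,\qquad \int_{\bd}X_a^2=\int_\Sigma(|a|^2-\nu_a^2).
\]
Summing the second identity over an orthonormal basis gives $|\bd|=2|\Sigma|$. Therefore, as in \cite{FS16},
\begin{equation}\label{nua}
\int_{\bd}(2X_a^2-|a|^2)=-2\int_\Sigma\nu_a^2 .
\end{equation}

Identify $\Sigma$ conformally with a cylinder $[t_-,t_+]\times\R/2\pi\mathbb{Z}$, with coordinates $(t,\theta)$, and let $\rho=|X_t|=|X_\theta|$. On the circle $t=t_\pm$ we have $D_\eta=\pm\rho^{-1}\partial_t$ and $X_t=\pm\rho X$. Differentiating in $\theta$, and then pairing with $X_\theta$, we obtain
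\begin{equation}\label{rho}
D_\eta X_\theta=X_\theta+\frac{\rho_\theta}{\rho}X,\qquad D_\eta\rho=\rho\qquad\text{on }\bd .
\end{equation}

\begin{lemma}\label{nonflat}
The set where $A\ne0$ is dense in $\Sigma$. If $a\neq0$, then neither $X_a$ nor $\nu_a$ vanishes identically.
\end{lemma}

\begin{proof}
By \eqref{rho}, the Gauss curvature $-\Delta\log\rho$ has integral $-|\bd|$. So $A\not\equiv0$, and the first claim follows from interior analyticity. If $X_a\equiv0$, then $\Sigma$ is planar. If $\nu_a\equiv0$, then $a$ is everywhere tangent and $A(a,\cdot)=-d\nu_a=0$. As $A$ is trace-free, both cases give $A\equiv0$.
\end{proof}

\section{The Index Formula}\label{index}

In this section we show that the index of $S$ is the dimension of
\[
V=\Jm+\Jz+\sum_{\mu<0}K_\mu ,
\]
where the sum is algebraic. Let $V^\perp=\{u\in H^1: S(u,v)=0\text{ for all }v\in V\}$.

\begin{lemma}\label{nonpos}
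The sum defining $V$ is direct, and $V\cap K_0=\{0\}$. Moreover, $S\le0$ on $V$, and $V$ has finite dimension.
\end{lemma}

\begin{proof}
By \eqref{pairK} and the symmetry of $S$, distinct spaces $K_\mu$ are orthogonal for $\langle\cdot,\cdot\rangle_\partial$. Consider a finite sum $v=w+\sum_{\mu\le0}v_\mu$ with $w\in\Jm\oplus\Jz$ and $v_\mu\in K_\mu$. If $v=0$, then each $v_\mu$ vanishes on $\bd$. So does $D_\eta v_\mu=(q+\mu)v_\mu$, and unique continuation gives $v_\mu=0$. This proves the first sentence. Next, by \eqref{pairK},
\[
S(v,v)=S(w,w)+\sum\mu\|v_\mu\|_\partial^2\le0 .
\]
So the $L^2$ unit sphere of $V$ lies in the compact set $\mathcal{C}$, which forces $\dim V<\infty$.
\end{proof}

\begin{lemma}\label{key}
$S\ge0$ on $V^\perp$.
\end{lemma}

\begin{proof}
By \eqref{pairK}, and since $\Jm\oplus\Jz$ vanishes on $\bd$,
\begin{equation}\label{trace}
\langle u,v\rangle_\partial=0\qquad\text{for all }u\in V^\perp,\ v\in V .
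\end{equation}
Also $\Jz\subset V\cap V^\perp$, by \eqref{pairD} and \eqref{pairK}. Hence adding an element of $\Jz$ to $u\in V^\perp$ changes neither $S(u,u)$ nor $\|u\|_\partial$. After such an addition and a rescaling, any $u\in V^\perp$ with $S(u,u)<0$ lies in the weakly sequentially compact set
\[
\mathcal{C}'=\{u\in\mathcal{C}\cap V^\perp:\ u\text{ is $L^2$-orthogonal to }\Jz\}.
\]
No element of $\mathcal{C}'$ has zero trace: by \eqref{pairD} it would be $L^2$-orthogonal to $\Jm$ as well, contradicting \eqref{dirpos}.

Suppose that $S$ takes a negative value on $V^\perp$. Then the lower semicontinuous quotient $S(u,u)/\|u\|_\partial^2$ attains a minimum $\mu<0$ on $\mathcal{C}'$, say at $u$. The form
\[
S_\mu=S-\mu\langle\cdot,\cdot\rangle_\partial
\]
is therefore non-negative on $V^\perp$, and $S_\mu(u,u)=0$. By the Cauchy--Schwarz inequality, $S_\mu(u,\cdot)$ vanishes on $V^\perp$. Now $V^\perp$ is the common kernel of the finite dimensional space of functionals $\{S(v,\cdot):v\in V\}$. Thus, for some $v\in V$,
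\[
S_\mu(u,\cdot)=S(v,\cdot)\quad\text{on }H^1 .
\]
The left side vanishes on $V$ by \eqref{trace}. So $v\in V\cap V^\perp$, and \eqref{trace} gives $\|v\|_\partial=0$. Consequently $S_\mu(u-v,\cdot)=0$, that is, $u-v\in K_\mu\subset V$. Then $u\in V\cap V^\perp$ too, so $\|u\|_\partial=0$. This contradicts $u\in\mathcal{C}'$.
\end{proof}

\begin{theorem}\label{general}
For any smooth $m$ and $q$, the nullity of $S$ is $\dim K_0$ and its index is
\[
\dim V=\dim\Jm+\dim\Jz+\sum_{\mu<0}\dim K_\mu .
\]
\end{theorem}

\begin{proof}
We have already seen that $\ker S=K_0$. Let $S$ be negative definite on $N\subset C^\infty(\Sigma)$. By Lemma \ref{key}, $N\cap V^\perp=\{0\}$. Since $V^\perp$ has codimension at most $\dim V$, we get $\dim N\le\dim V$.

Now take $N$ of maximal dimension, and let $N'$ be its $S$-orthogonal complement in $C^\infty(\Sigma)$. Then $C^\infty(\Sigma)=N\oplus N'$, and $S\ge0$ on $N'$ by maximality. If $v\in V\cap N'$, then $S(v,v)=0$, so $v$ is $S$-orthogonal to $N'$ by Cauchy--Schwarz. It is also $S$-orthogonal to $N$. Hence $v\in K_0$, and $v=0$ by Lemma \ref{nonpos}. Thus $\dim V\le\operatorname{codim}N'=\dim N$.
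\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{general} with $q=c$, and use Lemma \ref{translate} with $\delta=c+\mu$.
\end{proof}

\begin{remark}
Section 3 of \cite{Tran20} allows a smooth weight $\phi>0$. The proof above covers this case unchanged, once the gradient term of $S$ and all boundary integrals are weighted by $\phi$ and $J=\operatorname{div}(\phi\nabla)+m$. For another formulation with non-constant $q$, see \cite[Section 4]{TZ}.
\end{remark}

\subsection{Annuli with Index at Most 4}

We use the notation of Subsection \ref{ball}, and assume throughout this subsection that the annulus $\Sigma$ has index at most $4$. The first lemma says that its first Steklov eigenvalue is $1$. The argument is the one in \cite{Tran20}, where the result is credited to Fraser and Schoen.

\begin{lemma}\label{sigma1}
If $u\in C^\infty(\Sigma)$ and $\int_{\bd}u=0$, then $\E(u)\ge0$.
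\end{lemma}

\begin{proof}
Otherwise $\E$ is negative definite on the plane spanned by $1$ and $u$. The three coordinate functions are linearly independent and lie in $\ker\E$. Adding them gives a $5$-dimensional space on which $\E\le0$. By Lemma \ref{nonflat}, $S(v,v)=\E(v)-\int_\Sigma|A|^2v^2$ is negative definite on this space, a contradiction.
\end{proof}

\begin{lemma}\label{const}
The conformal factor $\rho$ is constant on each boundary circle.
\end{lemma}

\begin{proof}
Given $a\in\R^3$, let $f$ be the harmonic function with
\[
f=\pm\frac{X_a+s}{\rho}\quad\text{on }t=t_\pm ,
\]
where $s$ is the unique constant for which $\int f\,d\theta$ is the same on both circles. The integral $\int f(t,\theta)\,d\theta$ is affine in $t$, hence constant. So $f$ has a single-valued conjugate $g$, with $g_\theta=f_t$ and $g_t=-f_\theta$, whose value $\gamma$ at a fixed point is arbitrary. The map
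\[
W=fX_t+gX_\theta=\operatorname{Re}\big[(f+ig)(X_t-iX_\theta)\big]
\]
is harmonic, because both factors are holomorphic in $t+i\theta$. It depends linearly on $(a,\gamma)\in\R^4$.

\smallskip
\noindent\textbf{Claim:} $\E(W-a)=-2\int_\Sigma\nu_a^2$.

\noindent\textbf{Proof of the claim.} On $\bd$, let a prime denote the arclength derivative $\rho^{-1}\partial_\theta$. There $W=\alpha X+\beta X'$, with $\alpha=\pm\rho f=X_a+s$ and $\beta=\rho g$. Differentiating $|W|^2=\rho^2(f^2+g^2)$ and using $D_\eta\rho=\rho$, we find
\[
\langle W,D_\eta W\rangle-|W|^2=\pm\rho\,(fg_\theta-gf_\theta)=\alpha\beta'-\beta\alpha' .
\]
Since $\alpha'=\langle X',a\rangle$, we also have $\langle W,a\rangle=\alpha X_a+\beta\alpha'$. Integrating by parts and using $\int_{\bd}X_a=0$, we obtain
\[
\E(W)=-2\int_{\bd}\beta\alpha'=2\int_{\bd}X_a^2-2\int_{\bd}\langle W,a\rangle .
\]
Therefore $\E(W-a)=\int_{\bd}(2X_a^2-|a|^2)$, and \eqref{nua} proves the claim.

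\smallskip
Choose $(a,\gamma)\ne0$ solving the three linear equations $\int_{\bd}(W-a)=0$. By Lemma \ref{sigma1} and the claim, $\nu_a\equiv0$, so $a=0$ by Lemma \ref{nonflat}. Then $s=0$, $f=0$ and $W=\gamma X_\theta$ with $\gamma\neq0$. Hence
\[
\int_{\bd}X_\theta=0,\qquad\E(X_\theta)=0 .
\]
By Lemma \ref{sigma1}, each component $u$ of $X_\theta$ has $\E(u)=0$. By Cauchy--Schwarz, $u$ is $\E$-orthogonal to every function with boundary mean zero. Also $\E(u,1)=-\int_{\bd}u=0$. So $u\in\ker\E$, which gives $D_\eta X_\theta=X_\theta$. By \eqref{rho}, $\rho_\theta=0$ on $\bd$.
\end{proof}

\begin{proposition}\label{rigid}
$\Sigma$ is congruent to the critical catenoid
\begin{equation}\label{cat}
X=\frac{(\cosh t\cos\theta,\ \cosh t\sin\theta,\ t)}{T\cosh T},\qquad |t|\le T,
\end{equation}
where $T$ is the positive solution of $T=\coth T$.
\end{proposition}

\begin{proof}
By Lemma \ref{const}, the equations $\Delta u=0$ and $D_\eta u=u$ are invariant under rotation of $\theta$. So each Fourier mode $p(t)\cos n\theta$ or $p(t)\sin n\theta$ of a coordinate function lies in $\ker\E$. For $n\ge2$ this gives
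\[
0=\E(p\cos\theta)+\pi(n^2-1)\int p^2\,dt ,
\]
so $p=0$ by Lemma \ref{sigma1}. For $n=0,1$, the conditions $p''=n^2p$ and $p'(t_+)=\rho\,p(t_+)$ determine $p$ up to a factor. Let $p_n$ be the solution with $p_n(t_+)=1$. Then, for some $a_0,a_1,a_2\in\R^3$,
\[
X=p_1(t)(a_1\cos\theta+a_2\sin\theta)+p_0(t)a_0 .
\]
Since $|X(t_+,\theta)|=1$ for all $\theta$, the $a_i$ are mutually orthogonal and $|a_1|=|a_2|$. After an orthogonal transformation, $X=(r(t)\cos\theta,r(t)\sin\theta,z(t))$ with $r''=r$, $r(t_+)>0$ and $z$ affine. Conformality reads $r^2-r_t^2=z_t^2$, and $\kappa=|z_t|$ is positive because $\Sigma$ is not planar. Translating $t$, and reflecting $z$ if necessary, we get for some constant $b$
\[
X=\kappa(\cosh t\cos\theta,\ \cosh t\sin\theta,\ t-b).
\]

At $t=t_\pm$, the condition $X_t=\pm\rho X$ becomes
\[
\kappa\cosh^2t=\pm\sinh t,\qquad t-b=\coth t .
\]
So $x=t_+$ and $y=-t_-$ are positive, $x+y=\coth x+\coth y$, and both $\sinh x$ and $\sinh y$ are roots of $\kappa\sigma^2-\sigma+\kappa$. If $x\ne y$, then $\sinh x\sinh y=1$. This gives $\coth x=\cosh y>y$ and $\coth y=\cosh x>x$, which is impossible. Hence $x=y=T$, $b=0$ and $\kappa=1/(T\cosh T)$.
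\end{proof}

\section{Index and Nullity of the Critical Catenoid}\label{catenoid}

It remains to apply Theorem \ref{main1} to the surface \eqref{cat}. There $c=1$,
\[
\rho^2J=\partial_t^2+\partial_\theta^2+2\sech^2t,\qquad\text{and}\qquad D_\eta=\pm T\partial_t\ \text{ on }t=\pm T .
\]
The low Fourier modes are the Jacobi fields of dilations, translations and rotations, as in \cite{Devyver,SZ,Tran20}. For the higher modes we use the comparison with $\cosh t$ due to Smith and Zhou \cite{SZ}, which needs neither explicit solutions nor numerical estimates.

\begin{proposition}\label{four}
The critical catenoid has index $4$ and nullity $2$.
\end{proposition}

\begin{proof}
The Jacobi field $1-t\tanh t$ vanishes on $\bd$ and is positive inside, so it is a first eigenfunction of \eqref{Dir}. Thus $\dim\Jm=0$ and $\dim\Jz=1$.

Each $K_{\delta-1}$ is invariant under rotation of $\theta$ and under $t\mapsto-t$. It is therefore spanned by the functions $f(t)\cos n\theta$ and $f(t)\sin n\theta$ for which $f$ is even or odd and
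\[
f''=(n^2-2\sech^2t)f,\qquad Tf'(T)=\delta f(T).
\]
For each $n$ and each parity, the differential equation has one solution up to a factor. For $n\le1$, the relation $T=\coth T$ gives the following table.
\[
\begin{array}{c|c|c|c|c}
n&\text{parity}&f&\delta&\text{multiplicity}\\ \hline
0&\text{even}&1-t\tanh t&\text{none, as } f(T)=0\ne f'(T)&0\\
0&\text{odd}&\tanh t&1/\sinh^2T&1\\
1&\text{even}&\sech t&-1&2\\
1&\text{odd}&\sinh t+t\sech t&1&2
\end{array}
\]
Here $1/\sinh^2T<1$, because $\sinh T>T=\coth T>1$.

For $n\ge2$, normalize $(f(0),f'(0))$ to be $(1,0)$ or $(0,1)$. Since $n^2-2\sech^2t\ge2$, we have $f''>f>0$ on $(0,T]$. The function $f'\cosh t-f\sinh t$ is non-negative at $0$ and has derivative $(f''-f)\cosh t$, so it is positive at $T$. Therefore
\[
\delta=\frac{Tf'(T)}{f(T)}>T\tanh T=1 .
\]
By Lemma \ref{translate}, $L_J$ has three eigenvalues below $1$, and the eigenvalue $1$ has multiplicity two. Theorem \ref{main1} gives index $1+3=4$ and nullity $2$.
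\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Combine Propositions \ref{rigid} and \ref{four}.
\end{proof}

\end{document}
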